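\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spanop}{span}

\begin{document}

\title[A short proof of the sharp bound for $\lambda_5/\lambda_4$]{A short proof of the sharp bound for the ratio of the fifth and fourth Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bounded domain $\Omega\subset\R^n$, $n\geq2$, the case $m=4$ of the Payne--P\'olya--Weinberger conjecture is the sharp inequality
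$$
\frac{\lambda_5(\Omega)}{\lambda_4(\Omega)}\leq\left(\frac{j_{n/2,1}}{j_{n/2-1,1}}\right)^2
$$
between Dirichlet eigenvalues. It was recently proved by Song and Zhang and, independently, by Shi. We give a short proof. We show that some non-zero combination $f$ of the first four eigenfunctions satisfies both $\lambda_2(\{f>0\})\geq\lambda_5(\Omega)$ and $\lambda_2(\{f<0\})\geq\lambda_5(\Omega)$, which reduces the inequality to the classical case $m=1$. The argument uses finitely many test functions, the lowest eigenvector of one symmetric matrix, and the hairy ball theorem. It also covers all bounded open sets.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Given a bounded domain $\Omega\subset\R^n$, $n\geq2$, with no assumption on its boundary, we study the fixed membrane problem
$$
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad u\in H_0^1(\Omega).
$$
We list its eigenvalues, with multiplicity, as $\lambda_1(\Omega)<\lambda_2(\Omega)\leq\lambda_3(\Omega)\leq\cdots$. Writing $B$ for the unit ball and $j_{p,1}$ for the first positive zero of the Bessel function $J_p$, we put
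$$
C_n=\frac{\lambda_2(B)}{\lambda_1(B)}=\left(\frac{j_{n/2,1}}{j_{n/2-1,1}}\right)^2.
$$

Payne, P\'olya and Weinberger \cite{PPW} discovered that ratios of consecutive eigenvalues of planar domains are bounded independently of the domain, and Thompson \cite{Thompson} carried their method to higher dimensions. The expected sharp form of these bounds is the following.

\begin{conjecture}[Payne--P\'olya--Weinberger]\label{conjecture}
Every bounded domain $\Omega\subset\R^n$ satisfies $\lambda_{m+1}(\Omega)\leq C_n\lambda_m(\Omega)$ for all $m\geq1$.
\end{conjecture}

Ashbaugh and Benguria settled the case $m=1$ in \cite{AB92}. They obtained $m=2,3$ by applying that result to the nodal domains of a second eigenfunction \cite{AB91,AB93}. The next case stayed open until 2026, when Song and Zhang \cite{SZ} and, independently, Shi \cite{Shi} proved the two theorems below. Shi also showed that the inequality is strict for domains. In the plane, Huang, Song, Zhou and Zou \cite{HSZZ} have since proved Conjecture \ref{conjecture} for every $m$.

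\begin{theorem}\label{main}
For every bounded domain $\Omega\subset\R^n$, $n\geq2$,
\begin{equation}\label{main inequality}
\frac{\lambda_5(\Omega)}{\lambda_4(\Omega)}\leq C_n,
\end{equation}
and $C_n$ cannot be replaced by a smaller constant.
\end{theorem}

\begin{theorem}\label{main open}
Inequality \eqref{main inequality} holds, and is sharp, in the class of all non-empty bounded open subsets of $\R^n$, $n\geq2$.
\end{theorem}

The purpose of this paper is to give a simpler proof of these theorems.

Both earlier proofs work with the functions $f=v-tu_1$, where $u_1,u_2,\dots$ are the eigenfunctions and $v$ runs over the unit sphere $\mathbb S^2$ of $\spanop\{u_2,u_3,u_4\}$. They determine $t$ by requiring $f^+$ and $f^-$ to have equal energies. This equation is not known to have a solution that is continuous in $v$, so the topology has to be done on its whole solution set. Song and Zhang use an identity for Bessel trial functions, adjoin $2n$ equations for their centers, and prove an obstruction lemma by a series of Brouwer degree computations. Shi, whose proof is the closest to ours, applies the case $m=1$ to the sets $\{\pm f>0\}$. That proof then replaces the solution set by a smooth surface using Sard's theorem, computes the degree of the surface over $\mathbb S^2$, and glues local test functions on a double cover defined by the cones of an indefinite form.

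We dispense with the balance equation. A single compactness argument provides finitely many test functions, and a max--min formula over their supports gives a continuous level $t(v)$. In place of $f^\pm$ we use square roots of weighted sums of squares of the same test functions. A third trial function comes from the lowest eigenvector of a Gram matrix. Everything is then defined on $\mathbb S^2$ itself, so the hairy ball theorem applies directly and no degree has to be computed.

Several ideas are retained from earlier work. The family $v-tu_1$, the count of two negative directions on each sign set, and the final projection to the tangent plane at $v$ come from \cite{SZ,Shi}. From \cite{Shi} we also take the use of the case $m=1$ on sign sets, the stability of compactly supported test functions, and the passage to the form-orthogonal complement of a non-negative function. Our choice of level resembles a device from the theory of hyperplane transversals, see \cite{Dolnikov}, and weights similar to ours appear in Haviv's work on orthogonal representations of graphs \cite{Haviv}.

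Section \ref{section2} states the classical results that we use and two elementary lemmas. Section \ref{section3} constructs the level and the trial functions. Theorems \ref{main} and \ref{main open} are proved in Sections \ref{section4} and \ref{section5}.

\section{Preliminaries}\label{section2}

All functions are real, Sobolev functions are extended by zero, and $f^\pm=\max\{\pm f,0\}$. The symbols $\ip{\cdot}{\cdot}$ and $\perp$ refer to $L^2$. For a bounded open set $D$, the min--max principle reads
\begin{equation}\label{minmax}
\lambda_k(D)=\inf_{\substack{X\subset C_c^\infty(D)\\ \dim X=k}}\ \max_{0\neq h\in X}R(h),
\qquad R(h)=\frac{\int|\nabla h|^2\,dx}{\int h^2\,dx},
\end{equation}
with $\lambda_k(\emptyset)=\infty$. In particular, eigenvalues do not increase when $D$ grows.

We rely on two classical theorems. The first is the hairy ball theorem \cite[Theorem 2.28]{Hatcher}: every continuous tangent vector field on $\mathbb S^2$ has a zero. The second is the case $m=1$ of Conjecture \ref{conjecture}.

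\begin{theorem}[Ashbaugh--Benguria \cite{AB92}]\label{AB}
If $D\subset\R^n$ is a smooth bounded domain, then
\begin{equation}\label{AB inequality}
\lambda_2(D)\leq C_n\lambda_1(D).
\end{equation}
\end{theorem}

Inequality \eqref{AB inequality} follows for every non-empty bounded open set $D$. Indeed, $\lambda_2(D)\leq\lambda_2(D')\leq C_n\lambda_1(D')$ for each smooth domain $D'\subset D$, and exhausting the components of $D$ shows that the infimum of these $\lambda_1(D')$ is $\lambda_1(D)$.

Now fix a non-empty bounded open set $\Omega$, write $\lambda_k=\lambda_k(\Omega)$, and choose orthonormal eigenfunctions $u_k$. They are smooth inside $\Omega$. Let $P$ be the $L^2$-orthogonal projection onto
$$
E=\spanop\{u_1,u_2,u_3,u_4\}.
$$
For $f\in E$, put $D_\pm(f)=\{x\in\Omega:\pm f(x)>0\}$.

\begin{lemma}\label{sign set}
Every non-zero $f\in E$ satisfies $\min\{\lambda_2(D_+(f)),\lambda_2(D_-(f))\}\leq C_n\lambda_4$.
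\end{lemma}

\begin{proof}
We recall why $f^\pm\in H_0^1(D_\pm(f))$. Take $\eta_k\in C_c^\infty(\Omega)$ with $\eta_k\to f$ in $H^1$. The function $(\min\{f-1/k,\eta_k\})^+$ is supported in the compact subset $\supp\eta_k\cap\{f\geq1/k\}$ of $D_+(f)$. These functions are bounded in $H^1$ and converge to $f^+$ in $L^2$, so $f^+\in H_0^1(D_+(f))$. The same applies to $-f$.

We have $\int|\nabla f|^2\leq\lambda_4\int f^2$, and each integral is the sum of the contributions of $f^+$ and $f^-$. Hence, for at least one sign, $f^\pm\neq0$ and $\lambda_1(D_\pm(f))\leq R(f^\pm)\leq\lambda_4$. Apply \eqref{AB inequality} to that set.
\end{proof}

On $H_0^1(\Omega)$ consider the form
$$
q(g,h)=\int_\Omega(\nabla g\cdot\nabla h-\lambda_5\,gh)\,dx,\qquad q(h)=q(h,h).
$$
Call a subspace \emph{negative} if $q$ is negative definite on it. A sum of pairwise $q$-orthogonal negative subspaces is direct and negative. If $D,D'\subset\Omega$ are disjoint open sets, then $H_0^1(D)$ and $H_0^1(D')$ are $q$-orthogonal.

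\begin{lemma}\label{index}
If $q(h)<0$, then $Ph\neq0$. Consequently, negative subspaces have dimension at most four.
\end{lemma}

\begin{proof}
If $h\perp E$, then $\int|\nabla h|^2\geq\lambda_5\int h^2$. Thus $P$ maps each negative subspace injectively into $E$.
\end{proof}

\section{The choice of level and three trial functions}\label{section3}

Assume that $E$ contains a function $u$ that is positive everywhere in $\Omega$. For a domain, take $u=u_1$. Set
$$
V=E\cap u^\perp,\qquad S(V)=\{v\in V:\ip{v}{v}=1\}\cong\mathbb S^2.
$$
Throughout this section we suppose, with a view to a contradiction, that
\begin{equation}\label{hypothesis}
\min\{\lambda_2(D_+(f)),\lambda_2(D_-(f))\}<\lambda_5\qquad\text{for every }f\in E\setminus\{0\}.
\end{equation}
A \emph{plane} is a two-dimensional linear subspace. The \emph{support} of a plane in $C_c^\infty(\Omega)$ is the union of the supports of two basis functions. It is a non-empty compact subset of $\Omega$.

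\begin{lemma}\label{level}
There are negative planes $Z_1,\dots,Z_N\subset C_c^\infty(\Omega)$, with supports $K_1,\dots,K_N$, and a continuous function $t:S(V)\to\R$ with the following property. For each $v\in S(V)$, the function
$$
f_v=v-t(v)u
$$
is positive on one of the sets $K_j$ and negative on another.
\end{lemma}

\begin{proof}
By \eqref{hypothesis} and \eqref{minmax}, each non-zero $f\in E$ has a constant strict sign on the support of some negative plane in $C_c^\infty(\Omega)$. That support is compact, so the same plane serves for all elements of $E$ near $f$. By compactness of the unit sphere of $E$, finitely many planes $Z_1,\dots,Z_N$ suffice:
\begin{equation}\label{finite family}
\text{every non-zero $f\in E$ is positive on some $K_j$ or negative on some $K_j$.}
\end{equation}
Define continuous functions on $S(V)$ by
$$
a(v)=\min_j\,\max_{K_j}\frac vu,\qquad b(v)=\max_j\,\min_{K_j}\frac vu.
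$$
The function $v-su$ is negative on some $K_j$ exactly when $s>a(v)$, and positive on some $K_j$ exactly when $s<b(v)$. Applying \eqref{finite family} to $v-a(v)u$ gives $a(v)<b(v)$. Take $t=(a+b)/2$.
\end{proof}

\begin{lemma}\label{trial}
For each $v\in S(V)$ there are functions $w_+,w_-,g\in H_0^1(\Omega)$, depending continuously on $v$ in $L^2(\Omega)$, such that
\begin{itemize}
\item[(i)] $w_\pm\geq0$, and $w_\pm=0$ outside $D_\pm(f_v)$;
\item[(ii)] $w_+,w_-,g$ are pairwise $q$-orthogonal, and $q(w_+)$, $q(w_-)$, $q(g)$ are negative.
\end{itemize}
\end{lemma}

\begin{proof}
Write $D_\pm=D_\pm(f_v)$, fix a basis $\varphi_j,\psi_j$ of each $Z_j$, and introduce the weights
$$
\chi_j^\pm=\min_{K_j}f_v^\pm\geq0.
$$
They are continuous in $v$, and $\chi_j^\pm>0$ exactly when $K_j\subset D_\pm$. By Lemma \ref{level}, for each sign at least one weight is positive.

\textbf{Step 1: The functions $w_\pm$.} Put
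$$
w_\pm=\Bigl(\sum_{j=1}^N\chi_j^\pm\varphi_j^2\Bigr)^{1/2}.
$$
Being the Euclidean norm of a smooth map with compact support in $D_\pm$, the function $w_\pm$ is Lipschitz and belongs to $H_0^1(D_\pm)$. It depends continuously on $v$ in the uniform norm. The Cauchy--Schwarz inequality gives $|\nabla w_\pm|^2\leq\sum_j\chi_j^\pm|\nabla\varphi_j|^2$ almost everywhere; this is the convexity inequality for gradients, see \cite[Theorem 7.8]{LiebLoss}. Therefore
$$
q(w_\pm)\leq\sum_{j=1}^N\chi_j^\pm q(\varphi_j)<0.
$$
It follows that
\begin{equation}\label{no plane}
\text{no negative plane in $H_0^1(D_+)$ is $q$-orthogonal to $w_+$.}
\end{equation}
Indeed, such a plane, together with $w_+$ and a plane $Z_k$ supported in $D_-$, would span a negative subspace of dimension five, contrary to Lemma \ref{index}.

\textbf{Step 2: The function $g$.} For $j=1,\dots,N$, put
$$
g_j=\chi_j^+\bigl(q(\varphi_j,w_+)\,\psi_j-q(\psi_j,w_+)\,\varphi_j\bigr)\in Z_j.
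$$
Then $g_j\in C_c^\infty(D_+)$ and $q(g_j,w_+)=0$. The coefficients of $g_j$ are continuous in $v$, because $q(\varphi,w_+)=\ip{-\Delta\varphi-\lambda_5\varphi}{w_+}$ for $\varphi\in C_c^\infty(\Omega)$. Hence the symmetric matrix
$$
M(v)=\bigl(q(g_i,g_j)\bigr)_{i,j=1}^N
$$
is continuous in $v$.

We claim that $M(v)$ has exactly one negative eigenvalue, counted with multiplicity. Choose $j$ with $\chi_j^+>0$. By \eqref{no plane}, $Z_j$ is not $q$-orthogonal to $w_+$, so $g_j\neq0$ and the diagonal entry $q(g_j)$ is negative. This gives one negative eigenvalue. If there were two, $M(v)$ would be negative definite on a plane in $\R^N$. The map $c\mapsto\sum_jc_jg_j$ would send that plane onto a negative plane forbidden by \eqref{no plane}.

The lowest eigenvalue of $M(v)$ is thus negative and simple for every $v$. Its unit eigenvector $c(v)$ is unique up to sign and can locally be chosen continuously. Since $S(V)$ is simply connected, it can be chosen continuously on all of $S(V)$. Set
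$$
g=\sum_{j=1}^Nc_j(v)\,g_j.
$$
Then $q(g)=c(v)^{\mathsf T}M(v)c(v)<0$ and $q(g,w_+)=0$. Finally, $g$ and $w_+$ are $q$-orthogonal to $w_-$, since $D_+$ and $D_-$ are disjoint.
\end{proof}

\section{A tangent field and the proof of Theorem \ref{main}}\label{section4}

We now rule out \eqref{hypothesis}. The resulting statement does not depend on Theorem \ref{AB}.

\begin{proposition}\label{key}
Let $\Omega$ be a bounded open set for which $E$ contains an everywhere positive function. Then there is a non-zero $f\in E$ such that
$$
\lambda_2(D_+(f))\geq\lambda_5\qquad\text{and}\qquad\lambda_2(D_-(f))\geq\lambda_5.
$$
\end{proposition}

\begin{proof}
Otherwise \eqref{hypothesis} holds, and Section \ref{section3} provides $f_v,w_+,w_-,g$ for each $v\in S(V)$. We seek
$$
h_v=g+s_+w_++s_-w_-\qquad\text{with}\qquad\ip{h_v}{u}=\ip{h_v}{f_v}=0.
$$
This is a linear system for $(s_+,s_-)$. By Lemma \ref{trial}, its matrix
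$$
\begin{pmatrix}\ip{w_+}{u}&\ip{w_-}{u}\\ \ip{w_+}{f_v}&\ip{w_-}{f_v}\end{pmatrix}
\qquad\text{has the sign pattern}\qquad
\begin{pmatrix}+&+\\+&-\end{pmatrix},
$$
so its determinant is negative. Hence $h_v$ exists, is unique, and depends continuously on $v$ in $L^2$. Moreover,
$$
q(h_v)=q(g)+s_+^2q(w_+)+s_-^2q(w_-)<0,
$$
so $Ph_v\neq0$ by Lemma \ref{index}. The vector $Ph_v\in E$ is orthogonal to $u$ and to $v=f_v+t(v)u$. Thus $v\mapsto Ph_v$ is a continuous tangent vector field on $S(V)$ without zeros, which contradicts the hairy ball theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On a domain we may take $u_1>0$, so Proposition \ref{key} applies. For the function $f$ that it provides, Lemma \ref{sign set} gives
\begin{equation}\label{chain}
\lambda_5\leq\min\{\lambda_2(D_+(f)),\lambda_2(D_-(f))\}\leq C_n\lambda_4.
\end{equation}

For sharpness we use the usual example, as in \cite{SZ,Shi}. Let $\Omega_0$ consist of four unit balls with disjoint closures and centers on a segment. Then $\lambda_4(\Omega_0)=\lambda_1(B)$ and $\lambda_5(\Omega_0)=\lambda_2(B)$. Adding the open $\varepsilon$-neighborhood of the segment gives a domain $\Omega_\varepsilon$ with $\lambda_k(\Omega_\varepsilon)\leq\lambda_k(\Omega_0)$ for all $k$.

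In the span of the first five eigenfunctions of $\Omega_\varepsilon$, choose $h_\varepsilon$ of unit $L^2$ norm and orthogonal to the first eigenfunctions of the four balls. Then $R(h_\varepsilon)\leq\lambda_5(\Omega_\varepsilon)\leq\lambda_2(B)$. Along a sequence $\varepsilon\to0$, the functions $h_\varepsilon$ therefore converge weakly in $H^1(\R^n)$ and strongly in $L^2$ to some $h$. This limit vanishes almost everywhere outside the smooth set $\Omega_0$, so $h\in H_0^1(\Omega_0)$. It has unit norm and satisfies the same four orthogonality conditions. Hence, along this sequence,
$$
\lambda_2(B)\leq R(h)\leq\liminf\lambda_5(\Omega_\varepsilon).
$$
Since $\lambda_4(\Omega_\varepsilon)\leq\lambda_1(B)$, we obtain $\liminf\lambda_5(\Omega_\varepsilon)/\lambda_4(\Omega_\varepsilon)\geq C_n$.
\end{proof}

\begin{remark}
Proposition \ref{key} also recovers Shi's strict inequality for domains, without the ball--annulus estimate of \cite{Shi}. For this we need the equality case of \eqref{AB inequality}: if a bounded domain attains equality, then its first eigenfunction, extended by zero, is that of a ball. See \cite[Proposition 2.1]{Shi}, or deduce it from \cite[Theorem 1.2]{LTZ}.

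Suppose that $\Omega$ is a domain with $\lambda_5=C_n\lambda_4$, and take $f$ from Proposition \ref{key}. By \eqref{AB inequality}, $R(f^\pm)\geq\lambda_1(D_\pm(f))\geq\lambda_4$ whenever $f^\pm\neq0$. So $f$ is an eigenfunction for $\lambda_4>\lambda_1$, and it changes sign. On each nodal domain $D$ it is a first eigenfunction, and $\lambda_2(D)\geq\lambda_5=C_n\lambda_1(D)$. Thus $f=c\,\phi(\cdot-x_0)$ on $D$, where $c$ has the sign of $f|_D$ and $\phi(x)$ is the mean of $\cos(\sqrt{\lambda_4}\,x\cdot\omega)$ over $\omega\in\mathbb S^{n-1}$. By analyticity, the function $c\,\phi(\cdot-x_0)$ on $\R^n$ is the same for all $D$. Its modulus is largest only at $x_0$, where its value is $c$. Hence $c$ does not depend on $D$, which is impossible because $f$ changes sign.
\end{remark}

\section{Proof of Theorem \ref{main open}}\label{section5}

The spectrum of a bounded open set is the union, with multiplicity, of the spectra of its components. We only have to arrange that $E$ contains a positive function.

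\begin{proof}[Proof of Theorem \ref{main open}]
We may assume that $\lambda_4<\lambda_5$. Discard every component of $\Omega$ whose first eigenvalue exceeds $\lambda_4$. This leaves $\lambda_1,\dots,\lambda_4$ unchanged and does not decrease $\lambda_5$, so it suffices to treat the remaining set, which has at most four components. Since $\lambda_4<\lambda_5$, the space $E$ contains every eigenfunction with eigenvalue at most $\lambda_4$. In particular, it contains the positive first eigenfunction of each remaining component. The sum of these functions is positive everywhere, so Proposition \ref{key} and Lemma \ref{sign set} give \eqref{chain} again. The union $\Omega_0$ of four equal balls attains equality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB91}
M. S. Ashbaugh and R. D. Benguria, \emph{Isoperimetric bound for $\lambda_3/\lambda_2$ for the membrane problem}, Duke Math. J. \textbf{63} (1991), 333--341.

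\bibitem{AB92}
M. S. Ashbaugh and R. D. Benguria, \emph{A sharp bound for the ratio of the first two eigenvalues of Dirichlet Laplacians and extensions}, Ann. of Math. (2) \textbf{135} (1992), 601--628.

\bibitem{AB93}
M. S. Ashbaugh and R. D. Benguria, \emph{Isoperimetric bounds for higher eigenvalue ratios for the $n$-dimensional fixed membrane problem}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{123} (1993), 977--985.

\bibitem{Dolnikov}
V. L. Dol'nikov, \emph{Transversals of families of sets in $\R^n$ and a connection between the Helly and Borsuk theorems}, Russian Acad. Sci. Sb. Math. \textbf{79} (1994), 93--107.

\bibitem{Hatcher}
A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{Haviv}
I. Haviv, \emph{Topological bounds on the dimension of orthogonal representations of graphs}, European J. Combin. \textbf{81} (2019), 84--97.

\bibitem{HSZZ}
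L.-H. Huang, Z. Song, Y. Zhou and W. Zou, \emph{On the planar Payne--P\'olya--Weinberger conjecture for ratios of consecutive Dirichlet eigenvalues}, arXiv:2611.40467 (2026).

\bibitem{LTZ}
Y. Li, Q. Tang and H. Zhang, \emph{The Ashbaugh--Benguria reciprocal-gap conjecture for Dirichlet eigenvalues}, arXiv:2607.01135 (2026).

\bibitem{LiebLoss}
E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Grad. Stud. Math. 14, American Mathematical Society, Providence, RI, 2001.

\bibitem{PPW}
L. E. Payne, G. P\'olya and H. F. Weinberger, \emph{On the ratio of consecutive eigenvalues}, J. Math. and Phys. \textbf{35} (1956), 289--298.

\bibitem{Shi}
J. Shi, \emph{A sharp bound for the fourth consecutive Dirichlet eigenvalue ratio}, arXiv:2612.08066 (2026).

\bibitem{SZ}
Z. Song and R. Zhang, \emph{A sharp isoperimetric bound for the ratio of the fifth and fourth eigenvalues of Dirichlet Laplacian}, arXiv:2610.31088 (2026).

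\bibitem{Thompson}
C. J. Thompson, \emph{On the ratio of consecutive eigenvalues in $n$-dimensions}, Stud. Appl. Math. \textbf{48} (1969), 281--283.

\end{thebibliography}

\end{document}
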